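# GLOBAL EXISTENCE OF THE TODA GAUGE IN CONSTRAINED WZNW MODELS

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Toda field is extracted from a constrained WZNW solution by a Gauss decomposition, which may cease to exist during the time evolution. We determine when this happens in Minkowski space, for every real semisimple Lie algebra and every integral or semi-integral gradation, conformal or affine. The decomposition is controlled by one determinant, whose logarithm is the integral of the potential over the light cone. For integral gradations, all smooth Cauchy data give global solutions if and only if the potential is bounded below, even when the kinetic energy is indefinite. An equivalent condition is that the couplings lie in invariant convex cones. In the conformal case this selects the Θ-positive structures of Guichard and Wienhard. Conformal systems with half-integral fields always have solutions that blow up.

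## 1 Introduction

The Toda systems attached to a graded Lie algebra were integrated by Leznov and Saveliev [1], and were later recognized as reductions of WZNW models [2]. Gervais, O'Raifeartaigh, Razumov and Saveliev [3] connected the two descriptions by explicit gauge transformations, and determined the left- and right-moving factors of the constrained WZNW solution. These formulae presuppose a Gauss decomposition, and are therefore local. Where the WZNW field leaves the big cell, the Toda gauge is lost.

This loss has been analysed for the Liouville equation [4] and for Toda lattices [5, 6]. Real forms of the non-abelian theories were studied in ref.[7], and the non-abelian affine models with a definite kinetic term were singled out in ref.[8]. The strongest general regularity theorem that we know is Brander's [9]: for loops in a compact real form, the Birkhoff decomposition always exists. Brander and Svensson [10] solved the Cauchy problem by this decomposition, globally for the sine-Gordon equation, and near the initial curve in the non-compact case. For most non-abelian Toda theories the grade-zero group is non-compact and the energy is indefinite. Neither ref.[9] nor energy conservation then applies.

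The present paper gives a necessary and sufficient condition for the Toda gauge to be global, valid for all real forms. Two tools are borrowed. Factorization of the transition matrix is the nonlinear d'Alembert method of refs.[11, 10]. The determinant is a tau function of the type introduced by Widom and by Segal and Wilson [12], and its second derivative reproduces the equation for the central field of conformal affine Toda theory [13]. What we add is the use of this equation as an a priori estimate, a construction of blow-up whenever the potential is unbounded below, and the cone criterion that joins the two.

## 2 The general framework

Let $z^\pm=x\pm t$ be light-cone coordinates on the Minkowski plane, and $\partial_\pm=\partial/\partial z^\pm$. Let $\mathcal G=\oplus_m\mathcal G_m$ be a real semisimple Lie algebra, graded by $\mathbf Z$ (the conformal case) or by $\mathbf Z_n$, $n\ge1$ (the affine case). We work in the adjoint representation, so that $\langle A,B\rangle={\rm tr}\,AB$ is the Killing form. Let $G_0$ be the identity component of the group of grade-preserving automorphisms. Its Lie algebra is $\mathcal G_0$.

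Fix an integer $l\geq 1$ and arbitrary elements $X_\pm\in\mathcal G_{\pm l}$, called the couplings. The Toda system is the flatness condition, for all $\lambda$, of

$$
A_+=\sum_{m=1}^l\lambda^m\gamma^{-1}\psi_m\gamma,\qquad
A_-=\gamma^{-1}\partial_-\gamma+\sum_{m=1}^l\lambda^{-m}\psi_{-m}. \tag{2.1}
$$

Here $\gamma\in G_0$, $\psi_m\in\mathcal G_m$ and $\psi_{\pm l}=X_\pm$. For $l=1$ one obtains the equation of the integral gradations,

$$
\partial_+(\gamma^{-1}\partial_-\gamma)=[X_-,\gamma^{-1}X_+\gamma]. \tag{2.2}
$$

The case $l=2$ is the semi-integral system of ref.[3], with all grades doubled. The term $[\psi_{-1},\gamma^{-1}\psi_1\gamma]$ is then added to the right-hand side of Eq.(2.2), and

$$
\partial_-\psi_1=[X_+,\gamma\psi_{-1}\gamma^{-1}],\qquad
\partial_+\psi_{-1}=[X_-,\gamma^{-1}\psi_1\gamma]. \tag{2.3}
$$

The potential is

$$
V(\gamma)=\langle X_-,\gamma^{-1}X_+\gamma\rangle . \tag{2.4}
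$$

To fix the sign, take the standard triple $(e,h,f)$ of $sl(2,\mathbf R)$, with $X_+=e$, $X_-=f$ and $\gamma=\exp(-\phi h)$. Then $V=4\exp 2\phi$, and Eq.(2.2) reads $\phi_{tt}-\phi_{xx}+V=0$.

Cauchy data are smooth values of $\gamma$, $\gamma^{-1}\partial_-\gamma$ and the $\psi_m$ on the line $t=0$. No decay is required. We write $\Delta(x,t)$ for the closed triangle with apex $(x,t)$ and base $[x-|t|,x+|t|]$ on this line.

We need a Cartan involution adapted to the gradation. The automorphisms of $\mathcal G_{\mathbf C}$ that act as $\epsilon^m$ on $\mathcal G_m$, with $|\epsilon|=1$ or $\epsilon^n=1$, generate a compact group together with complex conjugation. By Cartan's fixed point theorem, this group commutes with the conjugation $\theta$ of some compact real form. Since $\theta$ is antilinear, it restricts to a Cartan involution of $\mathcal G$ with $\theta\mathcal G_m=\mathcal G_{-m}$.

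Thus $(A,B)=-\langle A,\theta B\rangle$ is a Euclidean product, and $G_0$ is stable under transposition. Decompose $\mathcal G_l$ into orthogonal irreducible $G_0$-modules:

$$
\mathcal G_l=\oplus_iW_i,\qquad X_+=\sum_iX_i,\qquad Y\equiv-\theta X_-=\sum_iY_i. \tag{2.5}
$$

A module is said to be of *compact type* if $G_0$ acts on it by a bounded group of matrices. A convex cone is *pointed* if it contains no line. Our main result is the following.

**Theorem 1.** *For $l=1$, the following conditions are equivalent.*

*(a) All smooth Cauchy data give a smooth solution on the whole plane.*

*(b) The potential $V$ is bounded below on $G_0$.*

*(c) Whenever $W_i$ is not of compact type and $X_i$, $Y_i$ are both nonzero, these two vectors lie in a common pointed, closed, $G_0$-invariant convex cone of $W_i$.*

*For $l=2$ the same holds after adding to (b) and (c) the requirement that $\mathcal G_1$ be of compact type. When the conditions fail, there are smooth data of arbitrarily short lifespan.*

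By the next two sections, (a) says precisely that a constrained WZNW solution which admits the Toda gauge at $t=0$ admits it at all times. The theorem is proved in section 5.

## 3 The two gauges

### 3.1 Gauss decomposition

Let $\widehat G$ be the group of absolutely convergent series $K=\sum_m K_m\lambda^m$ on $|\lambda|=1$, with values in ${\rm Aut}\,\mathcal G_{\mathbf C}$, such that $K_m$ is real and raises the grade by $m$. We call $K$ *regular* if

$$
K=N_-\gamma N_+^{-1}, \tag{3.1}
$$

where $\gamma$ is independent of $\lambda$, and $N_\pm-1$, $N_\pm^{-1}-1$ are absolutely convergent series in strictly positive powers of $\lambda^{\pm1}$. In the conformal case a loop is determined by its value at $\lambda=1$, and Eq.(3.1) is the usual Gauss decomposition of that value.

On $L^2(S^1,\mathcal G_{\mathbf C})$, let $P$ be the projection onto the nonnegative powers of $\lambda$, and let $Q=1-P$. Write $T(K)=PKP$ for the Toeplitz operator on the range of $P$. We use the theorem of Gohberg and Krein [14]: an invertible matrix function with absolutely convergent Fourier series has a decomposition (3.1) if and only if $T(K)$ is invertible. The factors are unique. The regular elements form an open set, on which the factors depend smoothly on $K$.

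For $K\in\widehat G$ the factors lie in $\widehat G$. Indeed, reality and the grading condition are inherited by uniqueness. Moreover, with $K_+=\gamma N_+^{-1}$,

$$
N_-^{-1}[N_-u,N_-v]=K_+[K_+^{-1}u,K_+^{-1}v],\qquad u,v\in\mathcal G .
$$

The two sides extend holomorphically to complementary discs, so both equal $[u,v]$. In particular $\gamma$ is a grade-preserving automorphism. The condition $\gamma\in G_0$ is open, and persists on connected sets of regular loops.

### 3.2 From the WZNW gauge to the Toda gauge

A constrained WZNW solution is a smooth $\widehat G$-valued field

$$
K=M_+(z^+)^{-1}M_-(z^-), \tag{3.2}
$$

whose currents $U_\pm=M_\pm^{-1}\partial_\pm M_\pm$ are Laurent polynomials of the form

$$
U_+=\lambda^lX_++\hbox{lower powers},\qquad U_-=\lambda^{-l}X_-+\hbox{higher powers}. \tag{3.3}
$$

We say that $K$ admits the Toda gauge at the points where it is regular with $\gamma\in G_0$. There we repeat the computation of ref.[3] for loops. Put

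$$
\Phi=M_-N_+=M_+N_-\gamma .
$$

The flat connection $A_\pm=\Phi^{-1}\partial_\pm\Phi$ has the two expressions

$$
\begin{aligned}
A_+&=N_+^{-1}\partial_+N_+=\gamma^{-1}\big(N_-^{-1}U_+N_-+N_-^{-1}\partial_+N_-\big)\gamma+\gamma^{-1}\partial_+\gamma,\\
A_-&=\gamma^{-1}\partial_-\gamma+\gamma^{-1}N_-^{-1}\partial_-N_-\gamma=N_+^{-1}U_-N_++N_+^{-1}\partial_-N_+ .
\end{aligned}
$$

Comparing powers of $\lambda$ shows that it has the form (2.1), so that $K$ defines a Toda solution. Denoting the strictly positive part by the subscript $>0$, we also get

$$
(N_-^{-1}U_+N_-)_{>0}=\sum_{m=1}^l\lambda^m\psi_m,\qquad
N_-^{-1}\partial_-N_-=\sum_{m=1}^l\lambda^{-m}\gamma\psi_{-m}\gamma^{-1}. \tag{3.4}
$$

### 3.3 Continuation of the Toda gauge

Let $K$ admit the Toda gauge on the base of a triangle $\Delta$, so that it defines Cauchy data there. We verify the following. **If these data have a smooth solution on $\Delta$, then $K$ is regular on all of $\Delta$, and the solution is the one derived from $K$.**

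Indeed, let $\tilde\gamma$ and $\tilde A_\pm$ be the field and the connection of the given solution. Integrate $\tilde\Phi^{-1}\partial_\pm\tilde\Phi=\tilde A_\pm$ on $\Delta$, with $\tilde\Phi=\Phi$ at one point of the base. The two frames agree along the base, since $A_++A_-$ is fixed there by the data.

Along a segment of constant $z^+$, the loop $M_+^{-1}\tilde\Phi$ evolves by $\tilde A_-$, starting from $N_-\gamma$ on the base. Hence it and its inverse contain no positive powers of $\lambda$, and its constant term is $\tilde\gamma$. Along a segment of constant $z^-$, the loop $M_-^{-1}\tilde\Phi$ evolves by $\tilde A_+$, starting from $N_+$. Hence it and its inverse contain no negative powers, and its constant term is $1$. Therefore

$$
K=(M_+^{-1}\tilde\Phi)(M_-^{-1}\tilde\Phi)^{-1}
$$

is a decomposition (3.1). By uniqueness, $\tilde\gamma=\gamma$ and $\tilde\Phi=\Phi$ on $\Delta$.

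## 4 Explicit solution of the Cauchy problem

The Cauchy data amount to the two functions $\gamma_0=\gamma|_{t=0}$ and $U=(A_++A_-)|_{t=0}$. Solve the linear equation $F'=FU$ with $F(0)=1$, and take $M_+=F\gamma_0^{-1}$, $M_-=F$. The constraints (3.3) hold, and

$$
K=\gamma_0(z^+)\,F(z^+)^{-1}F(z^-). \tag{4.1}
$$

This field is smooth on the whole plane. At $t=0$ it equals $\gamma_0$, so that $N_\pm=1$ and $\Phi=F$ there. The Toda solution derived from $K$ therefore has the prescribed data.

Next we construct a function that detects where $K$ is regular. Let $S'=S\,T(U)$ with $S(0)=1$, and put $S_+=S\gamma_0^{-1}$, $S_-=S$. These are bounded invertible operators with $S_\pm'=S_\pm T(U_\pm)$. Consider

$$
D=S_+(z^+)\,T(K)\,S_-(z^-)^{-1}.
$$

At $t=0$ one has $D=1$. From $\partial_+K=-U_+K$ we get

$$
\partial_+D=-S_+\,(PU_+Q)\,KP\,S_-^{-1}.
$$

The operator $PU_+Q$ has finite rank, since $U_+$ has degree at most $l$. Integrating from the line $t=0$, we see that $D-1$ is of trace class, and smooth in the trace norm. Thus

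$$
\tau=\det D \tag{4.2}
$$

is a smooth real function on the plane. It vanishes exactly where $T(K)$ is not invertible, that is, where $K$ is not regular.

At regular points $T(K)^{-1}=N_+\gamma^{-1}PN_-^{-1}P$. Since $PN_-^{-1}P=PN_-^{-1}$, this gives

$$
\partial_+\log\tau=-{\rm Tr}\,(PU_+QR),\qquad R=N_-PN_-^{-1}. \tag{4.3}
$$

At $t=0$ we have $R=P$, so both $\log\tau$ and its first derivatives vanish there.

Put $B=N_-^{-1}\partial_-N_-$. It contains only negative powers, whence $\partial_-R=N_-QBPN_-^{-1}$. Using $QN_-Q=N_-Q$ and the cyclicity of the trace, we obtain

$$
\partial_-\partial_+\log\tau=-{\rm Tr}\,\big(P\,N_-^{-1}U_+N_-\,QBP\big).
$$

Only the positive powers of $N_-^{-1}U_+N_-$ contribute. For constant matrices $a,b$ and $m,m'>0$ one has ${\rm Tr}(P\lambda^maQ\lambda^{-m'}bP)=m\,\delta_{mm'}\,{\rm tr}\,ab$. Eq.(3.4) then yields

$$
\partial_+\partial_-\log\tau=-\mathcal V,\qquad
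\mathcal V=\sum_{m=1}^l m\,\langle\psi_{-m},\gamma^{-1}\psi_m\gamma\rangle . \tag{4.4}
$$

For $l=1$, $\mathcal V$ is just $V(\gamma)$. Since $\partial_t^2-\partial_x^2=-4\partial_+\partial_-$, d'Alembert's formula integrates Eq.(4.4). Together with subsections 3.2 and 3.3, this proves the following.

**Theorem 2.** *For any $l$, the Cauchy data have a smooth solution on $\Delta(x,t)$ if and only if $\tau$ has no zero in this triangle. The solution is unique, and is given by the Gauss decomposition of Eq.(4.1). It satisfies*

$$
\log\tau(x,t)=2\iint_{\Delta(x,t)}\mathcal V\;dx'\,dt'. \tag{4.5}
$$

## 5 Global Toda gauges

We prove in turn that (b) implies (a), that (a) implies (c), and that (c) implies (b).

### 5.1 Potentials bounded below

Assume (b), and suppose that $\tau$ has a zero. In a triangle containing it, choose a zero $(x_*,t_*)$ with $|t_*|$ minimal. The solution exists on $\Delta(x_*,t)$ for $t$ strictly between $0$ and $t_*$. By Eq.(4.5), the integral of $\mathcal V$ over these triangles tends to $-\infty$ as $t\to t_*$. For $l=1$ this is impossible, since Eq.(4.5) gives

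$$
\tau(x,t)\ge\exp\,(2t^2\inf V). \tag{5.1}
$$

For $l=2$, the group $G_0$ acts on $\mathcal G_1$, and hence on its dual $\mathcal G_{-1}$, by bounded matrices. Eq.(2.3) gives $|\partial_\mp\psi_{\pm1}|\le c\,|\psi_{\mp1}|$ with a fixed constant $c$. Integration along the characteristics and Gronwall's inequality bound $\psi_{\pm1}$ uniformly on the triangles in question. Then $\mathcal V=2V+\langle\psi_{-1},\gamma^{-1}\psi_1\gamma\rangle$ is bounded below on them, which is again a contradiction.

Thus $\tau$ has no zero, and (a) follows from Theorem 2.

### 5.2 A construction of blow-up

Property (a) is unchanged under

$$
X_\pm\to c_\pm\,y_\pm X_\pm y_\pm^{-1},\qquad c_\pm>0,\quad y_\pm\in G_0. \tag{5.2}
$$

The $y_\pm$ are absorbed by $\gamma\to y_+\gamma y_-^{-1}$ and $\psi_{\pm m}\to y_\pm\psi_{\pm m}y_\pm^{-1}$. The ratio $c_+/c_-$ is absorbed by a rescaling of $\lambda$, and the product by a dilation of the coordinates with factor $\sqrt{c_+c_-}$.

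Let $(e,h,f)$ be an $sl(2)$ triple with $e\in\mathcal G_m$ and $f\in\mathcal G_{-m}$, $m>0$. Suppose that there are constant currents $U_\pm^{(k)}$, obeying Eq.(3.3) for a sequence of couplings of the form (5.2), such that

$$
U_+^{(k)}\to\lambda^me,\qquad U_-^{(k)}\to-\lambda^{-m}f. \tag{5.3}
$$

**Then (a) fails.** The limit is a Liouville equation with the wrong sign. Its singularity need not survive a perturbation of the Cauchy data, so we keep the singular point fixed instead.

Put $w=\exp(-\lambda^me)\exp(\lambda^{-m}f)$, and consider the constrained WZNW solutions

$$
K^{(k)}=\exp\big(-(z^+-1)U^{(k)}_+\big)\;w\;\exp\big((z^-+1)U^{(k)}_-\big).
$$

They converge, uniformly on compact sets, to $K^{(\infty)}=\exp(-z^+\lambda^me)\exp(-z^-\lambda^{-m}f)$. Where $d=1+z^+z^-$ is positive, multiplication of $2\times2$ matrices gives

$$
K^{(\infty)}=\exp(-z^-\lambda^{-m}f/d)\,\exp(h\log d)\,\exp(-z^+\lambda^me/d).
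$$

On the segment $x=0$, $0\le t<1$, we have $d=1-t^2$. The middle factor is unbounded as $t\to1$, so the value $w$ of $K^{(\infty)}$ at $(x,t)=(0,1)$ is not regular.

On the base of $\Delta(0,1)$ we have $d=1+x^2$. Hence, for large $k$, the field $K^{(k)}$ admits the Toda gauge on this base, and defines smooth Cauchy data. Yet $K^{(k)}$ equals $w$ at the apex. By subsection 3.3, these data have no smooth solution on $\Delta(0,1)$. Extending them smoothly to the line, we contradict (a).

In both applications below $c_\pm\to0$. For the original couplings the triangle has height $\sqrt{c_+c_-}$, which gives the last assertion of Theorem 1.

### 5.3 Weights

Let $\mathcal G_0=\mathfrak k\oplus\mathfrak p$ be the decomposition into the $+1$ and $-1$ eigenspaces of $\theta$. Choose a maximal abelian subspace $\mathfrak a$ of $\mathfrak p$. Its centralizer in $\mathcal G_0$ is $\mathfrak m\oplus\mathfrak a$, with $\mathfrak m\subset\mathfrak k$. We identify the weights of $\mathfrak a$ with elements of $\mathfrak a$ by the Euclidean product.

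The space $\mathfrak k$ acts by skew matrices and $\mathfrak p$ by symmetric ones, and every element of $\mathfrak p$ is conjugate into $\mathfrak a$. Hence a submodule of $\mathcal G$ is of compact type exactly when all its weights vanish.

If $e\in\mathcal G_m$ has weight $\mu$, then $[e,\theta e]$ lies in $\mathfrak p$ and commutes with $\mathfrak a$. Pairing it with $\mathfrak a$ gives

$$
[e,-\theta e]=|e|^2\mu . \tag{5.4}
$$

For $\mu\ne0$ and $|e|^2=2/|\mu|^2$, the elements $e$ and $f=-\theta e$ thus belong to an $sl(2)$ triple.

From now on $\gamma v$ denotes the action of $\gamma\in G_0$ on $v\in\mathcal G$. Let $W=W_i$ be a component not of compact type, and let $\mu$ be a weight of $W$ of maximal length. Let $E$ be the space of weight $\mu$ in $\mathcal G_l$, and $\pi$ the orthogonal projection onto $E$. We need two facts.

**First, $E\subset W$, and on $\mathcal G_l$**

$$
\pi=\lim_{s\to+\infty}\exp(-s|\mu|^2)\,\exp(s\,{\rm ad}\,\mu). \tag{5.5}
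$$

It suffices to check that $(\mu,\nu)<|\mu|^2$ for the weights $\nu\neq\mu$ of $W$, and for all the weights $\nu$ of the other components. For $W$ this follows from $|\nu|\le|\mu|$. For $j\ne i$, the space $[W_j,\theta W]\subset\mathcal G_0$ is Killing-orthogonal to $\mathcal G_0$, since $[\mathcal G_0,W_j]\perp W$. It therefore vanishes. If $e\in W$ has weight $\mu$ and $v\in W_j$ has weight $\nu$, Eq.(5.4) gives

$$
|[e,v]|^2=(v,[-\theta e,[e,v]])=-(\mu,\nu)\,|e|^2|v|^2 .
$$

Thus $(\mu,\nu)\le0$.

**Second, if $\dim E>1$, the group generated by $\exp\mathfrak m$ is transitive on the spheres of $E$.** The argument is the one for Kostant's transitivity theorem on restricted root spaces. Let $e\in E$ be normalized as above. The element $h$ of its triple acts as $2$ on $E$, so $E$ lies in the image of ${\rm ad}\,e$. Taking components of grade zero and weight zero, we get $E=[\mathfrak m\oplus\mathfrak a,e]$. Now $[\mathfrak a,e]=\mathbf Re$ and $[\mathfrak m,e]\perp e$. Hence every orbit is open in the sphere, which is connected.

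### 5.4 Necessity of the cones

Assume (a). Suppose that some $\mathcal G_m$ with $0<m<l$ has a nonzero weight, and take a corresponding triple. The currents

$$
U_+^{(k)}=\lambda^me+k^{-1}\lambda^lX_+,\qquad U_-^{(k)}=-\lambda^{-m}f+k^{-1}\lambda^{-l}X_-
$$

satisfy Eq.(5.3), which is impossible. So these spaces are of compact type.

Next let $W=W_i$ be as in subsection 5.3, with $X_i\neq 0$ and $Y_i\ne0$. By irreducibility, neither $\pi\gamma X_i$ nor $\pi\gamma' Y_i$ vanishes identically on $G_0$.

Two such nonzero vectors cannot point in opposite directions. If they did, Eq.(5.5) would exhibit a normalized $e\in E$ as a limit of elements $c_+y_+X_+$, and $-e$ as a limit of elements $c_-yY$, with $c_\pm\to0$. Applying $-\theta$ to the second limit shows that $-f$ is a limit of elements $c_-y_-X_-$. This is Eq.(5.3), with $m=l$.

Since $\exp\mathfrak m$ commutes with $\pi$, transitivity now forces $\dim E=1$. Moreover we can choose $e$ spanning $E$ so that $X_i$ and $Y_i$ both belong to

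$$
C=\{v\in W:\ (e,\gamma v)\ge0\ \hbox{ for all }\gamma\in G_0\}.
$$

This cone is closed, convex and invariant. It is pointed, because $C\cap(-C)$ is a submodule of $W$ orthogonal to $e$. This proves (c).

### 5.5 Sufficiency of the cones

The potential is the sum of the terms $V_i(\gamma)=(Y_i,\gamma^{-1}X_i)$. Those of compact type are bounded, and those with $X_i=0$ or $Y_i=0$ vanish. For the others we show that (c) implies

$$
V_i\ge-\dim\mathcal G\;r(X_i)\,r(Y_i), \tag{5.6}
$$

where $r$ is the spectral radius in the adjoint representation. Bounds of this kind on Hermitian Lie algebras and causal symmetric spaces are related to the convexity theorems of Paneitz and Neeb [15]. The proof below applies to any gradation. We drop the index $i$, and call the given cone $C$.

By Eq.(5.5), $\pi C\subset C$, and irreducibility gives $\pi C\neq0$. Since $C$ is pointed, transitivity implies that $E=\mathbf Re$ for some $e\in C$. It follows that $(e,v)\ge0$ for all $v\in C$. Let $O\subset C$ be the closure of $\mathbf R_+G_0e$. As $G_0$ is stable under transposition, $(u,v)\ge0$ for $u\in O$ and $v\in C$.

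Choose a basis $v_1,v_2,\dots$ of $W$ inside $O$, and put $Z=\sum_jv_j$. Let $\Gamma$ be the closure of $\mathbf R_+G_0$ in ${\rm End}\,W$. Its elements preserve $O$ and $C$. Therefore

$$
(Z,v)>0\quad(0\ne v\in O),\qquad (Z,\Pi Z)>0\quad(0\ne\Pi\in\Gamma). \tag{5.7}
$$

For $s>0$ define

$$
X_s=X+sZ,\qquad Y_s=Y+sZ,\qquad b=-\theta Y_s,\qquad \varphi_s(\Pi)=(Y_s,\Pi X_s)=\langle b,\Pi X_s\rangle .
$$

We shall use the following remark twice. If $\gamma\mapsto\varphi_s(\gamma\Pi)$ has a minimum at $\gamma=1$, then $a=\Pi X_s$ commutes with $b$. Indeed, differentiation gives $\langle\xi,[a,b]\rangle=0$ for all $\xi\in\mathcal G_0$, while $[a,b]\in\mathcal G_0$.

Let $\Gamma_\infty\subset\Gamma$ be the compact set of limits of $\gamma_k/\|\gamma_k\|$ with $\|\gamma_k\|\to\infty$, the norms being taken on $W$. Up to positive factors, it is stable under multiplication by $G_0$. **We claim that $\varphi_s>0$ on $\Gamma_\infty$ for every $s>0$.**

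This holds for large $s$, by Eq.(5.7). If the claim were false, continuity would give an $s>0$ for which the minimum of $\varphi_s$ on $\Gamma_\infty$ is exactly zero. Let it be attained at $\Pi$. By the remark, $a=\Pi X_s$ commutes with $b$. The element $a$ is nonzero, because $(Z,a)\ge s(Z,\Pi Z)>0$. It is nilpotent, because $r(a)=\lim r(X_s)/\|\gamma_k\|=0$.

The Jacobson–Morozov theorem gives an element $f'$ with $[[a,f'],a]=2a$. The component $f''$ of $f'$ of grade $-l$ obeys the same equation. By Morozov's lemma, $a$ and $h=[a,f'']\in\mathcal G_0$ belong to an $sl(2)$ triple.

The largest eigenvalue $\kappa$ of ${\rm ad}\,h$ on $W$ is at least $2$. Some $v_j$ has a nonzero component $v$ of this eigenvalue. Then $v\in O$, being the limit of $\exp(-\kappa u)\exp(u\,{\rm ad}\,h)v_j$ as $u\to+\infty$. On the other hand $b$ commutes with $a$, so it is a sum of eigenvectors of ${\rm ad}\,h$ with nonnegative eigenvalues. Hence $\langle b,v\rangle=0$. This contradicts

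$$
\langle b,v\rangle=(Y,v)+s(Z,v)>0,
$$

and proves the claim.

The claim implies that $\varphi_s(\gamma)\to+\infty$ as $\|\gamma\|\to\infty$. Thus $\varphi_s$ attains its infimum at some point $\Pi$ of the closure of $G_0$ in ${\rm End}\,W$. By the remark, $a=\Pi X_s$ commutes with $b$, and now $r(a)=r(X_s)$. Commuting matrices can be made triangular simultaneously, so that

$$
\varphi_s(\gamma)\ge{\rm tr}\,ab\ge-\dim\mathcal G\;r(X_s)\,r(Y_s),\qquad \gamma\in G_0 .
$$

Letting $s\to0$ at fixed $\gamma$ gives Eq.(5.6). This completes the proof of Theorem 1.

### 5.6 The global theories

In the conformal case the grading element belongs to $\mathcal G_0$. Hence no nonzero submodule of $\mathcal G_m$, $m\neq0$, is of compact type. Also $X_i$ and $Y_i$ are nilpotent, so the right-hand side of Eq.(5.6) vanishes. We conclude that **a conformal Toda theory is global if and only if it has no half-integral fields and $V\ge0$.**

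These theories can be listed. Let $\mathcal G$ be simple, let $l=1$, and let $\mathcal G_1$ generate the positive part of $\mathcal G$. As in ref.[3], require that the $G_0$-orbits of $X_\pm$ span $\mathcal G_{\pm1}$. The $W_i$ are labelled by the set $\Theta$ of simple restricted roots of grade one, and (c) demands an invariant pointed cone in each of them. This is the definition of a Θ-positive structure. By the classification of Guichard and Wienhard (ref.[16], Theorem 1.1), couplings with global dynamics exist exactly in the following cases:

1. $\mathcal G$ is split, and $\Theta$ contains all the simple roots. This is the abelian Toda theory.
2. $\mathcal G$ is Hermitian of tube type, and $\Theta$ consists of the long simple restricted root.
3. $\mathcal G=so(p+1,p+k)$ with $p,k>1$, and $\Theta$ consists of the long simple restricted roots.
4. $\mathcal G$ is a real form of $F_4$, $E_6$, $E_7$ or $E_8$ with restricted root system $F_4$, and $\Theta$ consists of the two long simple restricted roots.

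For these gradations, the Gauss decomposition of the nonnegative semigroup [17] is the group-theoretic counterpart of Eq.(5.1). All the non-abelian theories in the list have an indefinite kinetic term.

For example, the gradation of $sl(2k,\mathbf R)$ by two equal blocks gives the matrix system

$$
\partial_+(a^{-1}\partial_-a)=-a^{-1}b,\qquad \partial_+(b^{-1}\partial_-b)=a^{-1}b .
$$

Its potential is a positive multiple of ${\rm tr}\,a^{-1}b$, so it has solutions that blow up when $k\ge2$. Its symplectic reduction $b=(a^T)^{-1}$, namely

$$
\partial_+(a^{-1}\partial_-a)=-(a^Ta)^{-1},
$$

is global for every $k$.

In the affine case $V$ is bounded when $G_0$ is compact, and we recover the global existence that follows from ref.[9]. Now take $l=1$ and a $\mathbf Z_2$-gradation with $\mathcal G_1$ irreducible and not of compact type. Nonzero couplings with global dynamics then exist exactly when $\mathcal G_1$ carries an invariant pointed cone, that is, when the symmetric space is causal [18].

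Here "bounded below" cannot be replaced by "nonnegative". Take $\mathcal G=sl(3,\mathbf R)$ and $\mathcal G_0=so(2,1)$, with invariant form $\eta$. Let $q$ be a unit spacelike vector, and $X_+=X_-=qq^T\eta-\frac13$. Then $V=6\,\eta(q,\gamma q)^2-2$ changes sign, and the theory is global. Reversing the sign of $X_-$ produces blow-up.

## 6 Outlook

Theorem 1 also holds on a cylinder of any circumference. Periodic data give periodic solutions by uniqueness. The data of subsection 5.2 are prescribed only on an arbitrarily short interval, and can be extended periodically.

Sections 3 and 4, and subsections 5.2 to 5.5, are valid for all $l$. They therefore settle the conformal higher-grade systems [19] as well. Such a system is global exactly when $\mathcal G_m=0$ for $0<m<l$ and $V\ge0$.

For affine systems with $l\ge3$ we have proved only necessity: $V$ must be bounded below, and the intermediate grades must be of compact type. The equations for the $\psi_m$ are then quadratic, so the estimate of subsection 5.1 does not apply. We leave sufficiency open in that case.

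## References

[1] A. N. Leznov, M. V. Saveliev: Comm. Math. Phys. 89 (1983) 59; *Group-Theoretical Methods for Integration of Nonlinear Dynamical Systems*, Birkhäuser, 1992.

[2] J. Balog, L. Fehér, L. O'Raifeartaigh, P. Forgács, A. Wipf: Ann. Phys. 203 (1990) 76.

[3] J.-L. Gervais, L. O'Raifeartaigh, A. V. Razumov, M. V. Saveliev: *Gauge conditions for the constrained-WZNW–Toda reductions*, hep-th/9211088.

[4] J. Balog, L. Fehér, L. Palla: Int. J. Mod. Phys. A 13 (1998) 315.

[5] Y. Kodama, J. Ye: *Toda hierarchy with indefinite metric*, solv-int/9505004.

[6] I. Tsutsui, L. Fehér: *Global aspects of the WZNW reduction to Toda theories*, hep-th/9408065; L. Fehér, I. Tsutsui: *Regularization of Toda lattices by Hamiltonian reduction*, hep-th/9511118.

[7] J. M. Evans, J. O. Madsen: *On the classification of real forms of non-abelian Toda theories and W-algebras*, hep-th/9802201.

[8] C. R. Fernández-Pousa, M. V. Gallas, T. J. Hollowood, J. L. Miramontes: *The symmetric space and homogeneous sine-Gordon theories*, hep-th/9606032.

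[9] D. Brander: *Loop group decompositions in almost split real forms and applications to soliton theory and geometry*, arXiv:0805.1979.

[10] D. Brander, M. Svensson: *The geometric Cauchy problem for surfaces with Lorentzian harmonic Gauss maps*, arXiv:1009.5661.

[11] I. M. Krichever: Soviet Math. Dokl. 22 (1980) 79.

[12] H. Widom: Adv. Math. 13 (1974) 284; G. Segal, G. Wilson: Publ. Math. IHÉS 61 (1985) 5; see also M. Cafasso, P. Gavrylenko, O. Lisovyy: *Tau functions as Widom constants*, arXiv:1712.08546.

[13] O. Babelon, L. Bonora: Phys. Lett. B 244 (1990) 220.

[14] I. C. Gohberg, M. G. Krein: Amer. Math. Soc. Transl. (2) 14 (1960) 217; K. Clancey, I. Gohberg: *Factorization of Matrix Functions and Singular Integral Operators*, Birkhäuser, 1981.

[15] S. M. Paneitz: Ark. Mat. 21 (1983) 217; K.-H. Neeb: Pacific J. Math. 162 (1994) 305. For invariant cones in irreducible representations, see also E. B. Vinberg: Funct. Anal. Appl. 14 (1980) 1.

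[16] O. Guichard, A. Wienhard: *Generalizing Lusztig's total positivity*, arXiv:2208.10114.

[17] O. Guichard, A. Wienhard: *Generalizing Lusztig's total positivity II: geometric properties*, arXiv:2606.10761.

[18] J. Hilgert, G. Ólafsson: *Causal Symmetric Spaces*, Academic Press, 1997.

[19] J.-L. Gervais, M. V. Saveliev: Nucl. Phys. B 453 (1995) 449.
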